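\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\rk}{\mathop{\rm rk}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\proof}{\noindent{\it Proof}: }

\title{\bf Gamma conjecture I can fail on the whole\\ K\"ahler moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{}
\begin{abstract}
\noindent{\bf Abstract}. Toric Fano manifolds of Picard number three are
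constructed whose principal asymptotic class has rank zero at every point of
the complexified K\"ahler moduli space where it is defined. This class is
therefore never the Gamma class, which answers a question of Galkin, Hu,
Iritani, Ke, Li and Su in the negative. For toric Fano manifolds of Picard
number at most two the answer is shown to be positive. Both results follow
from a variational formula for the spectral radius of quantum multiplication
by the first Chern class. It is also shown that this spectral radius can be
less than $0.95$ times the dimension.
\end{abstract}

\section*{Introduction}

Gamma conjecture I of Galkin, Golyshev and Iritani \cite{GGI} concerns the
quantum connection of a Fano manifold $X$ at the point $\tau=0$ of
$H^2(X,\C)$. It predicts that the flat section which decays fastest at the
irregular singularity corresponds to the Gamma class $\hG_X$. Galkin, Hu,
Iritani, Ke, Li and Su \cite{GHIKLS} disproved it for
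$X=\PP_{\PP^n}(\CO\oplus\CO(n))$ with even $n\geq4$. They also showed that for
these manifolds the prediction becomes true at other values of $\tau$. This
suggests that only the choice $\tau=0$ is at fault, and in
\cite[Question 6.12]{GHIKLS} they ask the following. Does a Fano manifold
have a point $\tau\in H^2(X,\C)$ where the fastest decaying section
corresponds to $\hG_X$? Can $\tau$ be chosen real? What is the set of all
such points?

Such points are said to have property Gamma-I. Hu, Ke, Li and Su \cite{HKLS2}
proved that the property is constant on each component of the region where
the fastest decaying section is defined. The existence of a Gamma-I point is
one of the hypotheses in their approach to Gamma conjecture II, which they
carried out for del Pezzo surfaces. For Milnor hypersurfaces every real
$\tau$ is a Gamma-I point \cite{HKLS3}.

In this paper we show that the first two questions have a negative answer.
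The main result is Theorem \ref{main}. It gives toric Fano manifolds $Y(M)$
of Picard number three and dimension $32M-3$ with no Gamma-I point in
$H^2(Y(M),\C)$, for all large $M$. More is true: the class of the fastest
decaying section always has rank zero. Real Gamma-I points are absent already
for the $61$-dimensional manifold $Y(2)$. The Picard number cannot be lowered
among toric manifolds, since by Theorem \ref{towers} every Fano tower of
toric projective bundles has real Gamma-I points. Theorem \ref{region}
answers the third question on the real locus, up to a set of measure zero,
for the toric Fano manifolds in which each homogeneous coordinate is repeated
an even number of times.

The proofs compare two maxima of the function
$\tau\cdot d-\sum_i d_i\log|d_i|$ of a curve class $d$. On classes with all
$d_i\geq0$ its maximum is the logarithm of Galkin's conifold value \cite{Ga},
and it limits the decay of flat sections of nonzero rank. On all classes
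occurring in Givental's $J$-function its maximum is the logarithm of the
largest spectral radius at the points with real part $\tau$
(Theorem \ref{radius}). We find a manifold for which the second maximum
always exceeds the first. Then we repeat each homogeneous coordinate $M$
times, as in the construction of spaces of quasi-maps, and let $M\to\infty$.
In this limit the imaginary part of $\tau$ ceases to matter.

Several ingredients have earlier sources. Theorem \ref{radius} is in the
spirit of the classical relation between domains of convergence of
hypergeometric series and the Horn--Kapranov uniformization of discriminants
\cite{Ka}, \cite{PST}. The link between the rank of the principal asymptotic
class and the growth of the quantum period appears in \cite{GGI} and
\cite{GHIKLS}. The use of the positive oscillatory integral to verify
Gamma-I is due to Galkin and Iritani \cite{GI}.

Section 1 collects the known facts that we use. Section 2 contains the
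formula for the spectral radius, and Section 3 derives from it criteria for
Gamma-I. The counterexample is constructed in Section 4, and projective
bundles are treated in Section 5. In Section 6 we strengthen the
counterexample of \cite{HKLS1} to Galkin's lower bound for the spectral
radius.

\section{Quantum connection of a toric Fano manifold}

In this section we fix the notation and state the results that are quoted
without proof.

\subsection{Property Gamma-I}

Let $X$ be a Fano manifold of dimension $n$. Let $H=H^{\rm ev}(X,\C)$, with
Poincar\'e pairing $(\,,\,)$, and let $\star_\tau$ be the small quantum
product at $\tau\in H^2(X,\C)$. Write $c_1=c_1(X)$, and denote by
$\rho(\tau)$ the spectral radius of $c_1\star_\tau$. The operator $\mu$ acts
on $H^{2p}(X)$ as $p-n/2$. Flat sections of the quantum connection are the
solutions of
\begin{equation}\label{qde}
z\partial_D s=-D\star_\tau s\quad (D\in H^2(X)),\qquad
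z\partial_z s=\bigl(z^{-1}c_1\star_\tau-\mu\bigr)s .
\end{equation}
They have the form
$$
s_\alpha(\tau,z)=L(\tau,z)\,z^{-\mu}z^{c_1}\alpha,\qquad \alpha\in H,
$$
where $L$ is Givental's fundamental solution \cite{GGI}, \cite{Ir}. We call
the $H^0$-component of $\alpha$ its rank and denote it by $\rk\alpha$. The
Gamma class $\hG_X=\prod_j\Gamma(1+\delta_j)$, where $\delta_j$ are the Chern
roots of $TX$, has rank one.

Suppose that $c_1\star_\tau$ has a simple eigenvalue $u$ whose real part
exceeds the real parts of all other eigenvalues. This is condition (SR) of
\cite{GHIKLS}. Then the classes $\alpha$ such that
\begin{equation}\label{decay}
\|e^{u/z}s_\alpha(\tau,z)\|=O(z^{-k})\quad\text{as } z\to+0,
\quad\text{for some } k,
\end{equation}
form a line \cite{GGI}, \cite{GHIKLS}. A generator $A_X(\tau)$ of this line
is called the principal asymptotic class. Property {\it Gamma-I} holds at
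$\tau$ if (SR) holds and $A_X(\tau)$ is proportional to $\hG_X$.

\subsection{Mirror symmetry for toric manifolds}

By a toric manifold we mean a smooth projective toric variety. Let
$v_1,\ldots,v_m\in\Z^n$ generate the rays of its fan, and let
$D_1,\ldots,D_m$ be the corresponding divisor classes. We identify
$H_2(X,\Z)$ with
$$
\Lambda=\Bigl\{d\in\Z^m:\ \sum_i d_iv_i=0\Bigr\},\qquad d_i=D_i\cdot d,
$$
and put $\deg d=c_1\cdot d=\sum_i d_i$. Let $\KK\subset\Lambda_\R$ be the set
of all $d$ such that the vectors $v_i$ with $d_i<0$ span a cone of the fan.
It is the union, over the maximal cones $\sigma$, of the closed simplicial
cones $\{d_i\geq0\text{ for }v_i\notin\sigma\}$. It contains the classes of
the torus invariant curves, and these generate the Mori cone. The manifold
$X$ is Fano if and only if $\deg$ is positive on $\KK\setminus\{0\}$.

Put $Z=\Lambda_\C\cap(\C^*)^m$ and define
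$$
\pi:Z\to{\rm Hom}(\Lambda,\C^*),\quad \pi(x)(d)=\prod_i x_i^{d_i},
\qquad\qquad W(x)=\sum_i x_i .
$$
We write $e^\tau$ for the homomorphism $d\mapsto e^{\tau\cdot d}$.

\begin{te}\label{known}
Let $X$ be a toric Fano manifold.

{\rm (i) (Batyrev \cite{Ba}, Givental \cite{Gi})} The algebra
$(H,\star_\tau)$ is isomorphic to the algebra of functions on the scheme
$\pi^{-1}(e^\tau)$, and $c_1$ corresponds to $W$.

{\rm (ii) (Givental \cite{Gi})} One has
\begin{equation}\label{J}
L(\tau,z)^{-1}1=e^{\tau/z}\sum_{d\in\KK\cap\Lambda}e^{\tau\cdot d}J_d(z),
\qquad
J_d(z)=\prod_{i=1}^m\frac{\prod_{k\leq0}(D_i+kz)}{\prod_{k\leq d_i}(D_i+kz)} .
\end{equation}

{\rm (iii) (Iritani \cite{Ir})} For real $\tau=\sum_i\tau_iD_i$ and $z>0$,
\begin{equation}\label{osc}
\bigl(1,s_{\hG_X}(\tau,z)\bigr)=z^{-n/2}\int_{\R^n}e^{-F(y)/z}\,dy,
\qquad F(y)=\sum_{i=1}^m e^{\tau_i+\langle v_i,y\rangle}.
\end{equation}
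\end{te}

By (i) the fibres of $\pi$ are finite, and the eigenvalues of $c_1\star_\tau$
are the values of $W$ on $\pi^{-1}(e^\tau)$. An eigenvalue is simple exactly
when it is taken at a single point of the fibre and $d\pi$ is invertible
there.

\subsection{Repeating the coordinates}

A toric manifold $X$ is a quotient of an open subset of $\C^m$ by the torus
$\Lambda\otimes\C^*$. Given positive integers $N=(N_1,\ldots,N_m)$, replace
the $i$-th coordinate by a vector in $\C^{N_i}$ of the same weight. Keep the
points for which the $v_i$ whose vectors vanish span a cone of the fan. The
quotient is a toric manifold $X(N)$ of dimension
$\sum_iN_i-{\rm rank}\,\Lambda$; see \cite{Ew}, \cite{BBCG}. When $N_i=d_i+1$
for a curve class $d$, it is the space of quasi-maps $\PP^1\to X$ of degree
$d$ used in \cite{Gi}.

The toric divisors of $X(N)$ have the classes $D_i$, repeated $N_i$ times.
The lattice $\Lambda$, the ample cone, and the sets $\KK$ and $Z$ are the
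same for $X(N)$ as for $X$, while $c_1(X(N))=\sum_iN_iD_i$. So $X(N)$ is Fano
if and only if $\sum_iN_iD_i$ is ample on $X$. If all $N_i$ equal $M$ we
write $X(M)$. In this case
\begin{equation}\label{repeat}
\pi_{X(M)}=\pi_X^{\,M},\qquad W_{X(M)}=M\,W_X .
\end{equation}

\section{Entropy and the spectral radius}

In this section $X$ is a toric Fano manifold. We express the largest spectral
radius at the points with a given real part as the maximum of an elementary
function.

\subsection{Two variational problems}

Consider the compact sets
$$
K=\{d\in\KK:\ \deg d=1\},\qquad
K_+=\{d\in K:\ d_i\geq0\text{ for all }i\}.
$$
For $\tau\in H^2(X,\R)$ put, with the convention $0\log0=0$,
$$
\varphi_\tau(d)=\tau\cdot d-\sum_{i=1}^m d_i\log|d_i|,\qquad
R(\tau)=\exp\max_{K}\varphi_\tau,\qquad
T(\tau)=\exp\max_{K_+}\varphi_\tau .
$$
A point of $K$ where $\varphi_\tau=\log R(\tau)$ will be called a
{\it maximizer}. Clearly $T\leq R$. Adding $sc_1$ to $\tau$, with $s$ real,
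multiplies $R$, $T$ and the spectrum of $c_1\star_\tau$ by $e^s$. Direct
substitution gives
\begin{equation}\label{scale}
R_{X(M)}(M\tau)=M\,R_X(\tau),\qquad T_{X(M)}(M\tau)=M\,T_X(\tau).
\end{equation}
For nonzero $d\in\KK$ of degree $k$, the inequality
$\varphi_\tau(d/k)\leq\log R(\tau)$ reads
\begin{equation}\label{hom}
e^{\tau\cdot d}\leq\Bigl(\frac{R(\tau)}{k}\Bigr)^{k}\prod_{i=1}^m|d_i|^{d_i}.
\end{equation}
If all $d_i\geq0$, the same inequality holds with $T$ in place of $R$.

The function $\log R$ is convex, and its subdifferential at $\tau$ is the
convex hull of the maximizers. It is therefore differentiable at $\tau$
exactly when the maximizer is unique, and the maximizer is then its gradient.
This is the case for almost all $\tau$.

\begin{lem}\label{real}
Let $d$ be a maximizer. Then all $d_i$ are nonzero, and the real point
$x=R(\tau)d$ of $Z$ satisfies $|\pi(x)|=e^\tau$ and $W(x)=R(\tau)$. The same
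holds with $K_+$ and $T$ in place of $K$ and $R$.
\end{lem}

\proof Since the fan is complete, there is $c\in K_+$ with all $c_i>0$. For
$0<\epsilon<1$ the point $d^\epsilon=(1-\epsilon)d+\epsilon c$ lies in $K$,
because it has a negative coordinate only where $d$ has one. We have
$$
\varphi_\tau(d^\epsilon)-\varphi_\tau(d)
=-\epsilon\log\epsilon\sum_{i:\,d_i=0}c_i+O(\epsilon).
$$
This is positive for small $\epsilon$ unless all $d_i$ are nonzero.

It follows that $K$ contains a neighbourhood of $d$ in the hyperplane
$\deg=1$, and that $\varphi_\tau$ is smooth there. So there is $\lambda\in\R$
such that
$$
\tau\cdot\xi-\sum_i\xi_i\log|d_i|=\lambda\deg\xi
\qquad\text{for all }\xi\in\Lambda_\R .
$$
Taking $\xi=d$ gives $\lambda=\log R(\tau)$. Hence
$\sum_i\xi_i\log|x_i|=\tau\cdot\xi$, that is, $|\pi(x)|=e^\tau$. Also
$W(x)=R(\tau)\deg d=R(\tau)$. The argument for $K_+$ is identical. $\Box$

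\medskip
For $K_+$ the point $x$ is positive, so $\pi(x)=e^\tau$ and
$x_i=e^{\tau_i+\langle v_i,y\rangle}$ for some $y\in\R^n$. The relation
$\sum_ix_iv_i=0$ says that $y$ is a critical point of the convex function $F$
in \eqref{osc}. Thus
\begin{equation}\label{con}
T(\tau)=\min_{\R^n}F,
\end{equation}
which is the conifold value of \cite{Ga}.

\subsection{Growth of the fundamental solution}

Write $\partial_i=\partial_{D_i}$. For a sequence $I=(i_1,\ldots,i_p)$ put
$$
\beta_I(\tau,z)=(z\partial_{i_1}+D_{i_1}\star_\tau)\cdots
(z\partial_{i_p}+D_{i_p}\star_\tau)\,1 .
$$
This is a polynomial in $z$ and the $e^{\tau\cdot d}$ with $d$ effective. It
is homogeneous of degree $p$ if $z$ has degree $1$, $e^{\tau\cdot d}$ has
degree $\deg d$, and $H^{2j}$ has degree $j$. Since $X$ is Fano, $\beta_I$
equals the cup product $D_I=D_{i_1}\cdots D_{i_p}$ plus terms of lower
cohomological degree.

Fix a set of sequences $I$ for which the $D_I$ form a basis of $H$. The
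matrix expressing the $\beta_I$ through the $D_I$ is unipotent. So for fixed
$\tau$ every element of $H$ is a combination of the $\beta_I$ with
coefficients polynomial in $z$.

\begin{lem}\label{growth}
For each $\tau\in H^2(X,\C)$ there is a constant $C$ such that, for
$0<|z|\leq1$,
$$
\|L(\tau,z)^{-1}\|\leq C|z|^{-C}e^{R(\Re\tau)/|z|},\qquad
\|\rk\circ L(\tau,z)^{-1}\|\leq C|z|^{-C}e^{T(\Re\tau)/|z|}.
$$
\end{lem}

\proof Below, $C$ denotes various constants independent of $z$ and $d$. The
first equation in \eqref{qde} gives
$z\partial_i\circ L^{-1}=L^{-1}\circ(z\partial_i+D_i\star_\tau)$. Applying
this to \eqref{J} we get
\begin{equation}\label{Lbeta}
L^{-1}\beta_I=e^{\tau/z}\sum_{d\in\KK\cap\Lambda}e^{\tau\cdot d}J_d(z)
\prod_{j=1}^p(D_{i_j}+zd_{i_j}),
\end{equation}
and it is enough to estimate these series.

Put $a=d_i$. The $i$-th factor of $J_d$ equals
$$
\frac{1}{a!\,z^a}\prod_{k=1}^a\Bigl(1+\frac{D_i}{kz}\Bigr)^{-1}
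\quad(a\geq0),\qquad
D_i\,(-z)^{|a|-1}(|a|-1)!\prod_{k=1}^{|a|-1}\Bigl(1-\frac{D_i}{kz}\Bigr)
\quad(a<0).
$$
We have $D_i^{n+1}=0$, and $(l/e)^l\leq l!\leq el\,(l/e)^l$ for $l\geq1$. So
in both cases the norm of this factor is at most
$C|z|^{-a-C}(1+|a|)^C(e/|a|)^a$, where the last factor is read as $1$ for
$a=0$.

Let $k=\deg d\geq1$. Compactness of $K$ gives $|d_i|\leq Ck$, so there are at
most $Ck^C$ classes of degree $k$ in the sum. With $R=R(\Re\tau)$, inequality
\eqref{hom} yields
$$
\|e^{\tau\cdot d}J_d(z)\|\leq C|z|^{-C}k^C\Bigl(\frac{eR}{k|z|}\Bigr)^k
\leq Ce\,|z|^{-C}k^{C+1}\,\frac{(R/|z|)^k}{k!}.
$$
The operator $e^{\tau/z}$ is polynomial in $1/z$. Summing over $k$ gives the
first estimate.

The map $\rk$ is a ring homomorphism. It kills $J_d$ whenever some $d_i$ is
negative, because $J_d$ is then divisible by $D_i$. For the remaining classes
\eqref{hom} holds with $T$ in place of $R$, and this gives the second
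estimate. $\Box$

\subsection{The spectral radius}

\begin{te}\label{radius}
For every $\tau\in H^2(X,\R)$,
$$
\max_{\theta\in H^2(X,\R)}\rho(\tau+i\theta)=R(\tau).
$$
Moreover, $R(\tau)$ is an eigenvalue of $c_1\star_{\tau+i\theta}$ for some
$\theta$.
\end{te}

\proof The last assertion follows from Lemma \ref{real} and Theorem
\ref{known}(i). It remains to show that $|u|\leq R(\tau)$ for every
eigenvalue $u=|u|e^{i\vartheta}$ of $c_1\star_{\tau+i\theta}$.

On the ray $z=e^{i\vartheta}/t$, $t\geq1$, the second equation in \eqref{qde}
becomes
$$
\frac{ds}{dt}=\Bigl(-e^{-i\vartheta}c_1\star_{\tau+i\theta}+\frac{\mu}{t}\Bigr)s .
$$
We use Perron's theorem \cite{Pe}, \cite[Chapter IV]{Co}: if $B(t)$ is
continuous and tends to $0$, and $\lambda$ is an eigenvalue of a constant
matrix $A$, then the system $s'=(A+B(t))s$ has a solution with
$t^{-1}\log\|s\|\to\Re\lambda$. Hence there is $\alpha\neq0$ with
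$\|s_\alpha\|=e^{-|u|t+o(t)}$ on the ray. On the other hand
$\alpha=z^{-c_1}z^{\mu}L^{-1}s_\alpha$, so Lemma \ref{growth} gives
$\|\alpha\|\leq e^{(R(\tau)-|u|)t+o(t)}$. Therefore $|u|\leq R(\tau)$. $\Box$

\begin{lem}\label{unique}
Suppose that $\tau$ is real and has a unique maximizer $d$. If
$x\in\pi^{-1}(e^\tau)$ and $W(x)=R(\tau)$, then $x=R(\tau)d$.
\end{lem}

\proof Fix $\eta\in H^2(X,\R)$. The analytic set
$\{(x',s)\in Z\times\C:\ \pi(x')=e^{\tau+s\eta}\}$ is cut out by $\dim Z$
equations and has finite fibres over $s$. So it contains a holomorphic arc
$(x(\sigma),s=\sigma^l)$ with $x(0)=x$ and $l\geq1$. Along this arc
$$
\sum_i\xi_i\,\frac{dx_i}{x_i}=(\eta\cdot\xi)\,ds
\qquad\text{for all }\xi\in\Lambda_\C .
$$
Taking $\xi=x(\sigma)$ gives $dW=(\eta\cdot x(\sigma))\,ds$, whence
$W(x(\sigma))=R(\tau)+(\eta\cdot x)s+o(|s|)$.

By Theorem \ref{radius}, $|W(x(\sigma))|\leq R(\tau+\eta\Re s)$. The gradient
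of $\log R$ at $\tau$ is $d$. Taking logarithms, we obtain
$$
\Re\Bigl(s\,\frac{\eta\cdot x}{R(\tau)}\Bigr)\leq(\eta\cdot d)\Re s+o(|s|)
$$
for all small complex $s$. This forces $\eta\cdot x=R(\tau)\,\eta\cdot d$.
Since $\eta$ is arbitrary, the lemma follows. $\Box$

\section{Criteria for Gamma-I}

In this section we derive a necessary condition and a sufficient condition
for Gamma-I on a toric Fano manifold $X$. We then study what happens to them
when the coordinates are repeated.

\begin{prop}\label{necessary}
Let $\tau\in H^2(X,\C)$ and let $u\in\C$ satisfy $\Re u>T(\Re\tau)$. Then
every class $\alpha$ satisfying \eqref{decay} has rank zero. In particular,
if $c_1\star_\tau$ has an eigenvalue with real part greater than
$T(\Re\tau)$, then Gamma-I fails at $\tau$.
\end{prop}

\proof We have
$\rk(L^{-1}s_\alpha)=\rk(z^{-\mu}z^{c_1}\alpha)=z^{n/2}\rk\alpha$. By Lemma
\ref{growth} and \eqref{decay},
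$$
|\rk\alpha|\leq Cz^{-C}e^{(T(\Re\tau)-\Re u)/z}
$$
for small $z>0$. The right side tends to $0$ as $z\to+0$. $\Box$

\medskip
Call a real class $\tau$ {\it dominant} if all coordinates of every maximizer
are positive. By compactness of $K$, the dominant classes form an open set.

\begin{prop}\label{sufficient}
Gamma-I holds at every dominant $\tau$.
\end{prop}

\proof Here $R(\tau)=T(\tau)$; denote this number by $T$. The function
$\varphi_\tau$ is strictly concave on $K_+$, so the maximizer $d$ is unique.
By Lemmas \ref{real} and \ref{unique}, $x=Td$ is the only point of
$\pi^{-1}(e^\tau)$ with $W=T$. The differential of $\log\pi$ at $x$ is given
by the form $\sum_i\xi_i\xi'_i/x_i$, which is positive definite on
$\Lambda_\R$. So $T$ is a simple eigenvalue. By Theorem \ref{radius} every
other eigenvalue lies in the disc $|u|\leq T$, and so has real part less than
$T$. Thus (SR) holds.

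Let $s=s_{\hG_X}$. Equation \eqref{qde} gives
$$
\bigl(\beta_I(\tau,-z),s\bigr)=(-z\partial_{i_1})\cdots(-z\partial_{i_p})(1,s).
$$
By \eqref{osc}, the right side is $z^{-n/2}$ times the integral of
$e^{-F/z}$ against a polynomial in $z$ and the $e^{\langle v_i,y\rangle}$.
For $0<z\leq1$ we have $e^{-F/z}\leq e^{-T/z}e^{T-F}$ by \eqref{con}. Since
the fan is complete, $F$ grows exponentially in $|y|$, and $e^{-F}$ is
integrable against any such polynomial. Hence
$(\beta_I(\tau,-z),s)=O(z^{-n/2}e^{-T/z})$ for each $I$. So $\hG_X$ satisfies
\eqref{decay} with $u=T$. $\Box$

\begin{te}\label{region}
Let $X=X'(M)$, where $X'$ is a toric Fano manifold and $M$ is even.

{\rm (i)} For every real $\tau$, the number $R(\tau)$ is the spectral radius
of $c_1\star_\tau$ and is an eigenvalue of it. Gamma-I fails at $\tau$ if
$R(\tau)>T(\tau)$.

{\rm (ii)} For almost all real $\tau$, condition {\rm (SR)} holds, and
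Gamma-I holds if and only if $R(\tau)=T(\tau)$.
\end{te}

\proof The point $x$ of Lemma \ref{real} is real and $M$ is even. So $\pi(x)$
is positive by \eqref{repeat}, and $\pi(x)=e^\tau$. Now (i) follows from
Theorem \ref{radius} and Proposition \ref{necessary}.

The critical values of $\pi$ lie in a proper algebraic subset of
${\rm Hom}(\Lambda,\C^*)$. So for almost all real $\tau$ the point $e^\tau$
is a regular value and the maximizer is unique. For such $\tau$ the
eigenvalue $R(\tau)$ is simple by Lemma \ref{unique}, and (SR) follows. If
also $R(\tau)=T(\tau)$, then the maximizer lies in $K_+$. Its coordinates are
nonzero by Lemma \ref{real}, so $\tau$ is dominant and Proposition
\ref{sufficient} applies. $\Box$

\medskip
For large $M$ the existence of an eigenvalue with real part close to $R$
extends to all complex $\tau$.

\begin{prop}\label{phases}
Let $X$ be a toric Fano manifold and let $\delta>0$. There is $M_0$ such that
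for all $M\geq M_0$ and all $\widetilde\tau\in H^2(X,\C)$ the operator
$c_1(X(M))\star_{\widetilde\tau}$ has an eigenvalue $u$ with
$$
\Re u\geq(1-\delta)\,R_{X(M)}(\Re\widetilde\tau).
$$
\end{prop}

\proof Put $\tau=\Re\widetilde\tau/M$. After adding a real multiple of
$c_1(X)$ we may assume $R_X(\tau)=1$. Then $R_{X(M)}(\Re\widetilde\tau)=M$ by
\eqref{scale}. Let $P(\theta)$ be the operator $c_1(X)\star_{\tau+i\theta}$
on the cohomology of $X$. By \eqref{repeat}, the spectrum of
$c_1(X(M))\star_{\widetilde\tau}$ is the union of the spectra of the
operators $MP(\theta)$ with
\begin{equation}\label{grid}
\theta\in\frac1M\bigl(\Im\widetilde\tau+2\pi H^2(X,\Z)\bigr).
\end{equation}

Since $X$ is Fano, $P(\theta)=\sum_dP_d\,e^{(\tau+i\theta)\cdot d}$ is a
finite sum over effective classes, with fixed matrices $P_d$. Inequality
\eqref{hom} bounds $\tau\cdot d$ from above, independently of $\tau$, when
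$d$ is the class of an invariant curve. These classes generate the Mori cone,
so such a bound holds for each $d$ in the sum. Thus $P(\theta)$ and its
derivatives in $\theta$ are bounded by constants depending only on $X$.

By Theorem \ref{radius}, $1$ is an eigenvalue of $P(\theta_0)$ for some
$\theta_0$. The set \eqref{grid} contains a point $\theta$ within distance
$O(1/M)$ of $\theta_0$. The spectrum is uniformly continuous on bounded sets
of matrices. So for $M\geq M_0(X,\delta)$ the operator $P(\theta)$ has an
eigenvalue within $\delta$ of $1$. $\Box$

\section{Fano manifolds without Gamma-I points}

In this section we construct a toric Fano manifold with $T\leq0.99\,R$
everywhere and deduce the main result.

Let $S$ be the toric surface with the rays, in cyclic order,
$$
v_1=(-1,10),\quad v_2=(0,1),\quad v_3=(1,0),\quad v_4=(1,-1),\quad v_5=(0,-1).
$$
It is the blow-up of the Hirzebruch surface $\mathbb{F}_9$ at a point of the
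negative section. The curves $D_2$, $D_3$, $D_4$ have the classes
$$
\gamma_1=(1,-10,1,0,0),\qquad \gamma_2=(0,1,-1,1,0),\qquad
\gamma_3=(0,0,1,-1,1).
$$
The curves $D_1$ and $D_5$ have the classes $\gamma_2+\gamma_3$ and
$\gamma_1+10\gamma_2+9\gamma_3$, so $\gamma_1,\gamma_2,\gamma_3$ generate the
Mori cone. Put
\begin{equation}\label{Y}
Y=S(N),\qquad N=(10,1,1,10,10).
\end{equation}
On $Y$ we have $\deg d=\sum_iN_id_i$, and $\gamma_1,\gamma_2,\gamma_3$ have
degrees $1,10,1$. Thus $Y$ is a toric Fano manifold of dimension $29$ and
Picard number three. In $\varphi_\tau$ and in \eqref{hom} the $i$-th
coordinate now occurs $N_i$ times.

\begin{lem}\label{gap}
For all real $\tau$ one has $T_Y(\tau)\leq0.99\,R_Y(\tau)$.
\end{lem}

\proof We may assume $R_Y(\tau)=1$. The class
$\gamma=2\gamma_2+\gamma_3=(0,2,-1,1,1)$ has degree $21$. Each of $\gamma_1$,
$\gamma_3$, $\gamma$ has a single negative coordinate and so lies in $\KK$.
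Inequality \eqref{hom} gives
$$
e^{\tau\cdot\gamma_1}\leq10^{-10},\qquad e^{\tau\cdot\gamma_3}\leq1,\qquad
e^{\tau\cdot\gamma}\leq\Phi^2,\quad\text{where }\Phi=2\cdot21^{-21/2}.
$$
Every $d\in\Lambda_\R$ equals $d_2\nu_1+d_3\nu_2+d_4\nu_3$, where
\begin{align*}
\nu_1&=(0,1,0,0,1)=\tfrac12(\gamma+\gamma_3),\\
\nu_2&=(1,0,1,0,10)=\gamma_1+5\gamma+5\gamma_3,\\
\nu_3&=(1,0,0,1,9)=\gamma_1+5\gamma+4\gamma_3 .
\end{align*}
In particular, each point of $K_+$ is a nonnegative combination of the
$\nu_j$. The bounds above imply
\begin{equation}\label{nu}
e^{\tau\cdot\nu_1}\leq\Phi,\qquad
e^{\tau\cdot\nu_2}\leq(\Phi/10)^{10},\qquad
e^{\tau\cdot\nu_3}\leq(\Phi/10)^{10}.
\end{equation}

Now put
$$
y_2=\frac{9}{200},\qquad y_5=\frac{3}{50},\qquad y_1=\frac{3y_2}{10},\qquad
y_3=3^{-10},\qquad y_4=\frac{y_5}{3},
$$
and write $y^{Nd}=\prod_iy_i^{N_id_i}$. Then
$$
y^{N\nu_1}=y_2y_5^{10},\qquad
y^{N\nu_2}=y^{N\nu_3}=\bigl(y_2y_5^{10}/10\bigr)^{10}.
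$$
From $1.26^3>2$ we get $1.26^{10}>10$, and therefore
$$
\Phi\,y_5^{-10}=\frac{2}{\sqrt{21}}\cdot1.26^{-10}<0.45\cdot0.1=y_2 .
$$
Together with \eqref{nu} this gives $e^{\tau\cdot\nu_j}\leq y^{N\nu_j}$ for
$j=1,2,3$. Hence $e^{\tau\cdot d}\leq y^{Nd}$ for all $d\in K_+$.

For such $d$ the numbers $N_id_i$ are nonnegative and sum to $1$. Jensen's
inequality gives
$$
\varphi_\tau(d)\leq\sum_{i:\,d_i>0}N_id_i\log\frac{y_i}{d_i}
\leq\log\sum_iN_iy_i .
$$
Finally, $\sum_iN_iy_i=4y_2+3^{-10}+\frac{40}{3}y_5=0.98+3^{-10}<0.99$. $\Box$

\begin{te}\label{main}
Let $Y$ be given by \eqref{Y}, and let $X=Y(M)$. This is a toric Fano
manifold of Picard number three and dimension $32M-3$. Assume one of the
following:

{\rm (a)} $M$ is even and $\tau\in H^2(X,\R)$;

{\rm (b)} $M\geq M_0$ and $\tau\in H^2(X,\C)$, where $M_0$ is a constant
independent of $\tau$.

\noindent Let $u$ be an eigenvalue of $c_1\star_\tau$ with the largest real
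part. Then every class $\alpha$ satisfying \eqref{decay} has rank zero. In
particular $\rk A_X(\tau)=0$ whenever $A_X(\tau)$ is defined, and Gamma-I
fails at $\tau$.
\end{te}

\proof By Lemma \ref{gap} and \eqref{scale},
$T_X(\Re\tau)\leq0.99\,R_X(\Re\tau)$. In case (a), Theorem \ref{region} gives
$\Re u=R_X(\tau)$. In case (b), take $M_0$ from Proposition \ref{phases} for
$Y$ and $\delta=0.005$; then $\Re u\geq0.995\,R_X(\Re\tau)$. In both cases
$\Re u>T_X(\Re\tau)$, and Proposition \ref{necessary} applies. $\Box$

\begin{rem}
The failure is not caused by condition {\rm (SR)}. For even $M$ the class
$A_X(\tau)$ is defined at almost all real $\tau$, by Theorem \ref{region}. We
have not computed the constant $M_0$.
\end{rem}

\begin{rem}
If {\rm (SR)} holds for a product of Fano manifolds, then it holds for both
factors, and the principal asymptotic class is the product of theirs. So
$Y(M)\times(\PP^1)^k$, with $M\geq M_0$, gives examples of every Picard
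number at least three. Hypothesis {\rm (2)} of the Strategy-Theorem in
{\rm \cite{HKLS2}} fails for all of them. There is no conflict with the
modified Gamma conjecture I, which is proved for toric Fano manifolds in
{\rm \cite{GHIKLS}}: that statement attaches $\hG_X$ to the conifold value,
and here the conifold value is never the rightmost eigenvalue.
\end{rem}

\section{Towers of projective bundles}

In this section we show that the Picard number in Theorem \ref{main} is the
smallest possible for toric manifolds. By a {\it tower} we mean a toric
manifold obtained from a point by repeatedly taking the projectivization of a
direct sum of line bundles.

\begin{te}\label{towers}
For every Fano tower $X$, Gamma-I holds on a nonempty open subset of
$H^2(X,\R)$. In particular, this is so for every toric Fano manifold of
Picard number at most two.
\end{te}

\proof Toric manifolds of Picard number at most two are towers, by
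Kleinschmidt's classification \cite{Kl}. By Proposition \ref{sufficient} it
is enough to find one dominant class. We use induction on the number of
steps in the tower. For a projective space, $K$ is a single point with
positive coordinates, and every $\tau$ is dominant.

Let $p:X\to B$ be the last step, with fibre $\PP^{k-1}$, $k\geq2$, and
$\dim B>0$. The fan of $X$ has $k$ rays with sum zero, indexed by a set $I$,
and one further ray for each ray of $B$. The class $b=p_*d$ is obtained from
$d$ by deleting the coordinates in $I$. The map $p_*$ is surjective, and its
kernel is spanned by the vector $1_I$ with entries $1$ on $I$ and $0$
elsewhere. Moreover,
$$
d\in\KK_X\quad\Longleftrightarrow\quad
b\in\KK_B\ \text{ and }\ \max_{i\in I}d_i\geq0 .
$$
A nonzero $b\in\KK_B$ has a lift $d$ with $\max_Id_i=0$, and then
$\deg b\geq\deg d>0$. So $B$ is Fano. By induction it has a dominant class
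$\tau_B$. Denote the corresponding function on $K_B$ by $\varphi^B$ and its
maximum by $h$.

The class $b$ is an affine coordinate on the hyperplane $\deg d=1$, and $b=0$
corresponds to $d=1_I/k$. The function $\psi(b)=-\sum_{i\in I}d_i\log|d_i|$
is continuous, and smooth near $b=0$. Write
$$
\psi(b)=\log k+\ell\cdot b+O(|b|^2),\qquad \ell\in H^2(B,\R),
$$
and consider the classes $\tau_\lambda=p^*(\tau_B-\ell-\lambda c_1(B))$ as
$\lambda\to+\infty$.

For $d\in K_X$ with $b\neq0$, write $b=\epsilon b'$ with $\epsilon=\deg b>0$
and $b'\in K_B$. Then
\begin{equation}\label{bundle}
\varphi_{\tau_\lambda}(d)-\log k
=\epsilon\bigl(\varphi^B(b')+g(b)-\lambda-\log\epsilon\bigr),
\qquad g(b)=\frac{\psi(b)-\log k-\ell\cdot b}{\epsilon}.
\end{equation}
The function $g$ is independent of $\lambda$, is bounded for $d\in K_X$, and
tends to $0$ with $\epsilon$. Take for $b'$ a maximizer of $\varphi^B$, and
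take $\epsilon=e^{h-\lambda-1}$. For large $\lambda$ the resulting point $d$
lies in $K_X$, and the value of \eqref{bundle} at it is
$(1+o(1))e^{h-\lambda-1}$.

Now let $d$ be any maximizer for $\tau_\lambda$. The left side of
\eqref{bundle} is then positive, so $b\neq0$ and $\epsilon=O(e^{-\lambda})$.
Hence $g(b)\to0$, and $d_i\to1/k$ for $i\in I$. The inequality
$\epsilon(a-\log\epsilon)\leq e^{a-1}$, valid for all real $a$, gives
$$
e^{\varphi^B(b')+g(b)-\lambda-1}\geq(1+o(1))\,e^{h-\lambda-1}.
$$
So $\varphi^B(b')\to h$, uniformly in the choice of $d$. As $\tau_B$ is
dominant and $K_B$ is compact, all coordinates of $b'$ are positive for large
$\lambda$. Thus $\tau_\lambda$ is dominant for large $\lambda$. $\Box$

\section{Spectral radius and dimension}

Galkin \cite{Ga} conjectured that $\rho(0)\geq\dim X+1$ for every Fano
manifold. Hu, Ke, Li and Su \cite{HKLS1} disproved this by showing that
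$\rho(0)<\dim X+1$ for $X=\PP_{\PP^n}(\CO\oplus\CO(3))$, when $n$ is large and
$3\nmid n+1$. In this section we use repeated coordinates to show that the
bound fails by a fixed proportion of the dimension.

Let $X_M$ be the bundle of lines in $\CO^{\oplus M}\oplus\CO(-1)^{\oplus M}$
over $\PP^M$. Its nef cone is generated by the hyperplane class $h$ of the
base and the relative hyperplane class $\zeta$. Its toric divisors have the
classes $h$, $\zeta$, $\zeta-h$, with multiplicities $M+1$, $M$, $M$. So
$c_1=h+2M\zeta$, and $X_M$ is a Fano manifold of dimension $3M-1$.

\begin{prop}
For $X_M$ one has $\rho(0)\leq2\sqrt2\,M+2$. In particular,
$\rho(0)<0.95\dim X_M$ for all large $M$.
\end{prop}

\proof By Theorem \ref{known}(i), the eigenvalues are the numbers
$W=x+2Mw$, where
$$
w=x+y,\qquad x^{M+1}w^M=1,\qquad y^Mw^M=1 .
$$
Suppose that $|w|\geq1$. Then $|y|\leq|x|=|w|^{-M/(M+1)}\leq1$. From
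$|w|\leq2|x|$ we get
$$
|w|\leq2^{(M+1)/(2M+1)}\leq\sqrt2\,\Bigl(1+\frac{1}{4M+2}\Bigr),
$$
and so $|W|\leq2\sqrt2\,M+2$.

Suppose that $|w|<1$. Then $|x|>1$ and $|y|=|x|^{1+1/M}$, so
$$
\frac{|x|\log|x|}{M}\leq|y|-|x|\leq|w|\leq\frac{1}{|x|}.
$$
Hence $|x|\leq\max(e,\sqrt M)$, and
$|W|\leq2M+\max(e,\sqrt M)\leq2\sqrt2\,M+2$. The last assertion holds because
$2\sqrt2/3<0.95$. $\Box$

\end{document}
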